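\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\G{{\cal G}}
\def\HH{{\cal H}}
\def\RR{{\cal R}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmS}{Theorem S}
\newtheorem*{thmBM}{Theorem BM}
\numberwithin{equation}{section}

\begin{document}
\title{Majorants of pointwise universal trigonometric series}
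\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all sequences $c_n\geq0$ for which there is a pointwise
universal trigonometric series with $|a_n|\leq e^{c_n}$ for $n\in\Z$.
No regularity, monotonicity or symmetry is assumed. Such a series
exists if and only if a density of Beurling--Malliavin type,
associated with $c$, is positive on every arithmetic progression. For
regular $c$ this reduces to Shkarin's condition
$\sum c_n/(1+n^2)=\infty$. The main tool is a theorem of
Skolem--Mahler--Lech type on the integers at which a Fourier transform
with disconnected spectrum is small.

\bigskip
\noindent{\bf Keywords:} Universal series, trigonometric series,
Beurling--Malliavin density, spectral gap

\smallskip
\noindent{\bf MSC:} 30K05, 42A65, 30D15
\end{abstract}

\section{Introduction}

We write $\T=\R/\Z$, $e(t)=e^{2\pi it}$ and $\sinc z=z^{-1}\sin z$.
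Measures on $\T$ or $\R$ are finite complex Borel measures, and
$\widehat\lambda(z)=\int e(-tz)\,d\lambda(t)$. By $|E|$ we mean the
cardinality of $E\subset\Z$, or the Lebesgue measure of a subset of
$\R$ or $\T$. A {\it segment} is a non-empty finite set of consecutive
integers. A {\it progression}, or a {\it class modulo $q$}, is a set
$r+q\Z$ with $r\in\Z$ and $q\in\N$. For a periodic set $A\subset\Z$,
$\dens A$ is its density and $A^c=\Z\setminus A$. The shift is denoted
by $T$, so that $Tf(n)=f(n+1)$.

\begin{definition}\rm A series $\sum_{n\in\Z}a_ne(nt)$ is {\it pointwise
universal} if each $f\in C(\T)$ is the limit, at every point of $\T$,
of a subsequence of the sums $S_N(t)=\sum_{|n|\leq N}a_ne(nt)$. A
sequence $c:\Z\to[0,\infty)$ is {\it admissible} if some pointwise
universal series satisfies $|a_n|\leq e^{c_n}$ for all $n\in\Z$.
\end{definition}

Shkarin \cite{sh} found the admissible sequences in a regular class.

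\begin{thmS} Let $c_n=c_{-n}>0$ and $n(c_{n+1}-c_n)\to+\infty$ as
$n\to+\infty$. Then $c$ is admissible if and only if
$\sum c_n/(1+n^2)=\infty$.
\end{thmS}

Related growth problems for universal Taylor series were studied by
Melas, Nestoridis and Papadoperakis \cite{mnp} and by Melas \cite{me};
see \cite{bgnp} for the general theory. Weighted approximation by
exponentials on a single arc is understood without regularity
assumptions, through the work of Beurling and Malliavin \cite{bm1,bm2}
and Poltoratski \cite{po}. Pointwise convergence, however, leads to
approximation on unions of many arcs. There density alone does not
decide completeness, as Landau \cite{la} showed. Special frequency sets
are known to be complete on all sets of small measure \cite{mm,bflt},
but we have to deal with arbitrary ones. Our description of the
admissible sequences uses the following quantity.

\begin{definition}\rm A family of pairwise disjoint segments $J$ is
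{\it long} if
$$
\sum_J\frac{|J|^2}{1+\max_{n\in J}n^2}=\infty.
$$
For $c:\Z\to[0,\infty]$ and $B\subset\Z$, let $D_c(B)$ be the supremum
of those $\delta\geq0$ for which there is a long family of segments
$J$, each satisfying
\begin{equation}\label{heavy}
\bigl|\{n\in J\cap B:c_n\geq|J|\}\bigr|\geq\delta|J|.
\end{equation}
\end{definition}

If $c=\infty$ on a set $\Lambda$ and $c=0$ elsewhere, then $D_c(B)$ is
the exterior Beurling--Malliavin density of $\Lambda\cap B$.

\begin{theorem}\label{main} For an arbitrary $c:\Z\to[0,\infty)$ the
following are equivalent.
\begin{itemize}
\item[\rm(i)] The sequence $c$ is admissible.
\item[\rm(ii)] $D_c(B)>0$ for every progression $B$.
\item[\rm(iii)] There is a series with $|a_n|\leq e^{c_n}$ such that
every function $\T\to\C$ of the first Baire class is the pointwise
limit of a subsequence of $\{S_N\}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor} Every pointwise universal series satisfies
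$$
\sum_{n\in B}\frac{\ln^+|a_n|}{1+n^2}=\infty
$$
for every progression $B$. If $c_n$ and $c_{-n}$ are non-decreasing for
large $n$, then $c$ is admissible if and only if
$\sum_{n\in\Z}c_n/(1+n^2)=\infty$.
\end{corollary}

For the first assertion, take $c_n=\ln^+|a_n|$ and note that
(\ref{heavy}) gives $\sum_{J\cap B}c_n\geq\delta|J|^2$. For the
sufficiency in the second, suppose that the sum over $n>0$ diverges.
For large $s$, cut $[2^s,2^{s+1})$ into segments whose length is the
largest power of $2$ not exceeding $\min(c_{2^s},2^s)$. These segments
form a long family, and $c_n\geq|J|$ throughout each of them.

\begin{remark}\rm In general the criterion is not the divergence of a
logarithmic sum. If $c_n=|n|$ for even $n$ and $c_n=0$ for odd $n$,
then $c$ is not admissible. Neither is a sequence supported on a
lacunary set, although its logarithmic sum may diverge on every
progression. On the other hand, fix $\epsilon>0$, let
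$c_n=|n|/\ln(|n|+2)$ when the fractional part of $n\sqrt2$ is less than
$\epsilon$, and let $c_n=0$ otherwise. By uniform distribution, $c$ is
admissible.
\end{remark}

The implication (i)$\Rightarrow$(ii) follows quickly from the
Beurling--Malliavin theorems. The converse rests on the next result.
For a sequence $F$, let $Z_q(F)$ be the union of the classes modulo $q$
on which $F$ vanishes identically.

\begin{theorem}\label{sml} There is an absolute constant $C_0\geq1$
such that for any $m,q\in\N$ and $\epsilon>0$ some multiple
$q^*=q^*(m,q,\epsilon)$ of $q$ has the following property. Let
$$
F(n)=\sum_{i=1}^mp_i(n)\widehat\lambda_i(n),
$$
where the sequences $p_i$ are $q$-periodic and $\lambda_i$ is a measure
on a compact interval $I_i\subset\R$. If $c:\Z\to[0,\infty]$ and
$|F(n)|\leq e^{-c_n}$ for all $n\in\Z$, then
$$
D_c\bigl(Z_{q^*}(F)^c\bigr)\leq C_0\sum_{i=1}^m|I_i|+\epsilon.
$$
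\end{theorem}

In particular, the integer zeros of $F$ consist of a periodic set and a
set of Beurling--Malliavin density at most $C_0\sum|I_i|+\epsilon$.
This resembles the Skolem--Mahler--Lech theorem. It is essential for us
that $C_0$ does not depend on $m$.

Shkarin asked whether the series in Theorem~S can be taken to be a
power series. It can, by a classical uniqueness theorem; see
Remark~\ref{power}. For irregular majorants we have not settled the
corresponding problem.

\begin{question} Suppose that $D_c(B\cap\N)>0$ for every progression
$B$. Is there a pointwise universal series with $|a_n|\leq e^{c_n}$ for
$n\geq0$ and $a_n=0$ for $n<0$?
\end{question}

\section{Proof of Theorem~\ref{main}: necessity}

The implication (iii)$\Rightarrow$(i) is trivial. To prove
(i)$\Rightarrow$(ii) we use the two theorems of Beurling and Malliavin
\cite{bm1,bm2}; see also \cite{ko}.

\begin{thmBM} {\rm I.} Let $\Omega\geq0$ be Lipschitz on $\R$ and
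$\int\Omega(x)(1+x^2)^{-1}dx<\infty$. Then there are non-zero entire
functions $\phi$ of arbitrarily small exponential type with
$|\phi|\leq e^{-\Omega}$ on $\R$.

{\rm II.} Let $\Lambda\subset\Z$ and $\delta>0$. Suppose that no long
family consists of segments $J$ with $|\Lambda\cap J|\geq\delta|J|$.
Then some non-zero entire function of exponential type at most
$2\pi\delta$ is bounded on $\R$ and vanishes on $\Lambda$.
\end{thmBM}

Assume that (i) holds and that $D_c(B)=0$ for $B=r+q\Z$. Choose
$n_k,m_k\to\infty$ such that $u_k=S_{n_k}-S_{m_k}$ tends to $e(rt)$
pointwise. The polynomials
$$
v_k(t)=\frac1q\sum_{j=0}^{q-1}e(-rj/q)\,u_k(t+j/q)
$$
consist of the terms of $u_k$ with frequencies in $B$, and they also
tend to $e(rt)$. By the Baire theorem they are uniformly bounded on
some arc $[t_0-\epsilon,t_0+\epsilon]$. Put $\delta=\epsilon/4$.

Call a dyadic segment $\Z\cap[j2^s,(j+1)2^s)$ heavy if it is a
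singleton or satisfies (\ref{heavy}). There is no infinite increasing
chain of heavy segments: the successive differences of a sparse
subchain would give $D_c(B)\geq\delta/2$. So the maximal heavy segments
$I$ partition $\Z$. They do not form a long family, and in particular
$|I|=o(\max_I|n|)$. Let $\Lambda$ be the union of the sets
$\{n\in I\cap B:c_n\geq2|I|\}$. The dyadic parent of $I$ is not heavy,
whence $|\Lambda\cap I|\leq2\delta|I|$. Thus a segment $J$ with
$|\Lambda\cap J|\geq3\delta|J|$ meets some $I$ with $|I|\geq|J|/4$.
Disjoint segments $J$ attached in this way to one $I$ lie within $4|I|$
of it and satisfy $\sum|J|^2\leq81|I|^2$. Hence such segments cannot
form a long family.

Apply part II of Theorem~BM to $\Lambda$ and $3\delta$, and part I to
$$
\Omega(x)=\ln(1+x^2)+\sup_I\bigl(2|I|-\dist(x,I)\bigr)^+ .
$$
Multiply the two resulting functions and divide by a suitable power of
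$z-r$. We obtain an entire function $\phi\in L_2(\R)$ of type at most
$2\pi\epsilon$ with $\phi(r)\neq0$ and
$\sum_{n\in B}e^{c_n}|\phi(n)|<\infty$. By the Paley--Wiener theorem,
$\phi(x)=\int_{-\epsilon}^\epsilon g(t)e(xt)\,dt$ with $g\in L_2$. Then
$$
\int_{-\epsilon}^\epsilon v_k(t_0+t)g(t)\,dt
=\sum_{n\in B}\widehat v_k(n)e(nt_0)\phi(n)\to0,
$$
since the sum is dominated by a tail of a convergent series. By
dominated convergence the integral tends to $e(rt_0)\phi(r)\neq0$.
This contradiction proves (ii).

\section{Proof of Theorem~\ref{main}: sufficiency}

Here we deduce (ii)$\Rightarrow$(iii) from Theorem~\ref{sml}. The first
lemma is the duality argument of \cite{sh}, applied to a general
exhaustion of $\T$.

\begin{lemma}\label{hb} Let $0\leq w_n<\infty$, and let
$E_1\subset E_2\subset\cdots$ be compact sets with union $\T$. Suppose
that no $E_j$ carries a measure $\lambda\neq0$ with
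$\sum w_n|\widehat\lambda(n)|<\infty$. Then some series with
$|a_n|\leq w_n$ has the universality property in {\rm(iii)}.
\end{lemma}

\begin{proof} The trigonometric polynomials $p$ with
$|\widehat p(n)|\leq w_n$ and frequencies in $\{|n|>N\}$ form a convex
balanced set. It is dense in $C(E_j)$, since otherwise the Hahn--Banach
theorem gives $\lambda\neq0$ on $E_j$ with
$\sum_{|n|>N}w_n|\widehat\lambda(n)|\leq1$. Let $\{g_j\}$ be dense in
$C(\T)$. We can build the series block by block so that
$|S_{N_j}-g_j|<1/j$ on $E_j$. If continuous functions $f_k$ tend to $f$
pointwise, choose $j_k\uparrow\infty$ with
$\|g_{j_k}-f_k\|_\infty\to0$. Then $S_{N_{j_k}}\to f$ pointwise.
\end{proof}

Let $S\subset\T$ be a union of $M$ closed arcs and let $A\subset\Z$ be
$q$-periodic. Denote by ${\cal N}(S,A)$ the space of measures on $S$
whose Fourier coefficients vanish on $A$. Cutting $\T$ into $q$ equal
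parts, we identify a measure $\lambda$ with a vector
$(\lambda_0,\dots,\lambda_{q-1})$ of measures on $[0,1/q)$, so that
\begin{equation}\label{cut}
\widehat\lambda(n)=\sum_je(-nj/q)\widehat\lambda_j(n).
\end{equation}
This sequence vanishes on $r+q\Z$ exactly when
$\sum_je(-rj/q)\lambda_j=0$. Hence $\lambda\in{\cal N}(S,A)$ if and
only if the density of the vector measure with respect to its variation
belongs almost everywhere to
$$
N(x)=\Bigl\{v\in\C^q:\ v_j=0\text{ if }x+\tfrac jq\notin S,\ \
\sum_je(-rj/q)v_j=0\text{ for }r\in A\Bigr\}.
$$
In particular, ${\cal N}(S,A)$ is stable under restriction to
$\frac1q$-periodic Borel sets. Put
$$
\nu(S,A)=\int_0^{1/q}\dim N(x)\,dx\in[0,1].
$$
This number does not depend on the choice of the period. Indeed, by the
stability just noted, replacing $q$ by $kq$ replaces $N(x)$ by
$\bigoplus_{0\leq i<k}N(x+\frac i{kq})$. Clearly $\nu(S,A)$ decreases
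as $A$ grows, and
\begin{equation}\label{lip}
\nu(S\cup I,A)\leq\nu(S,A)+|I|\quad\text{for every closed arc $I$}.
\end{equation}

\begin{lemma}\label{rel} For any such $S$ and any $\epsilon>0$ there is
$q\in\N$ with the following property. If $\lambda$ is a measure on $S$,
$c:\Z\to[0,\infty]$ and $|\widehat\lambda(n)|\leq e^{-c_n}$, then
$\widehat\lambda$ vanishes on a $q$-periodic set $A$ satisfying
$D_c(A^c)\leq C_0\nu(S,A)+\epsilon$.
\end{lemma}

\begin{proof} Put $q_0=1$, $q_{i+1}=q^*((4M+2)q_i,q_i,\epsilon/2)$ and
$A_i=Z_{q_i}(\widehat\lambda)$. The space $N(x)$ corresponding to $A_i$
and $q_i$ is constant on each of at most $4M+2$ intervals, possibly
degenerate, that partition $[0,1/q_i)$. Choose a basis on each of them
and use (\ref{cut}). This represents $\widehat\lambda$ as in
Theorem~\ref{sml}, with at most $(4M+2)q_i$ intervals of total length
$\nu(S,A_i)$. Therefore
$D_c(A_{i+1}^c)\leq C_0\nu(S,A_i)+\epsilon/2$. For some
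$i\leq2C_0/\epsilon$ we have
$\nu(S,A_i)\leq\nu(S,A_{i+1})+\epsilon/(2C_0)$, and we take
$A=A_{i+1}$. Any $q=q_j$ with $j\geq1+2C_0/\epsilon$ is a period of
$A$.
\end{proof}

Now let $c$ satisfy (ii). Segments of bounded length can be removed
from any long family, so
\begin{equation}\label{sub}
D_c(B\cup B')\leq D_c(B)+\dens B'\quad\text{for periodic $B'$}.
\end{equation}
Call a finite union $K$ of closed arcs {\it good} if there is $\eta>0$
such that
\begin{equation}\label{good}
D_c(A^c)\geq C_0\nu(K,A)+\eta\quad
\text{for every periodic $A$ with ${\cal N}(K,A)\neq\{0\}$}.
\end{equation}
The empty set is good. By Lemma~\ref{rel} with $\epsilon<\eta$, a good
set carries no measure $\lambda\neq0$ with
$\widehat\lambda(n)=O(e^{-c_n})$.

\begin{lemma}\label{add} If $K$ is good and $t\in\T$, then $K\cup I'$
is good for some non-degenerate closed arc $I'$ centred at $t$.
\end{lemma}

\begin{proof} Let $\eta\leq1$ be as in (\ref{good}), and let $I$ be the
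arc centred at $t$ with $C_0|I|=\eta/4$. Take $q$ from Lemma~\ref{rel}
for $S=K\cup I$ and $\epsilon=\eta/4$. By (ii),
$$
\delta=\min\bigl(\eta,\ \min_rD_c(r+q\Z)\bigr)>0.
$$
Choose $I'\subset I$ with $C_0|I'|=\delta/4$. Let $A$ be periodic and
$0\neq\lambda\in{\cal N}(K\cup I',A)$. We check (\ref{good}) for
$K\cup I'$ with $\delta/4$ in place of $\eta$. If
${\cal N}(K,A)\neq\{0\}$, it follows from (\ref{lip}) and the goodness
of $K$. Otherwise $C_0\nu(K\cup I',A)\leq\delta/4$, and it suffices to
show that $D_c(A^c)\geq\delta/2$.

Apply Lemma~\ref{rel} to a multiple of $\lambda$ and to the sequence
equal to $\infty$ on $A$ and to $0$ elsewhere. In view of (\ref{lip}),
we get a $q$-periodic set $A'$ on which $\widehat\lambda=0$ and for
which
$$
\dens(A\setminus A')\leq C_0\nu(K,A')+\eta/2.
$$
If ${\cal N}(K,A')\neq\{0\}$, then (\ref{sub}) and (\ref{good}) give
$$
D_c(A^c)\geq D_c((A')^c)-\dens(A\setminus A')\geq\eta/2.
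$$
Suppose that ${\cal N}(K,A')=\{0\}$. The restriction of $\lambda$ to
the complement of $I'+\frac1q\Z$ lies in this space, so $\lambda$ is
carried by $I'+\frac1q\Z$. Pick a class $B$ modulo $q$ on which
$\widehat\lambda\not\equiv0$. On $B$, the sequence $\widehat\lambda$
agrees with the Fourier transform of a measure on an interval of length
$|I'|$. Jensen's formula yields $\dens(A\cap B)\leq|I'|$. Hence
$D_c(A^c)\geq D_c(B)-|I'|\geq\delta/2$.
\end{proof}

Apply Lemma~\ref{add} successively to a dense sequence of points. We
obtain increasing good sets whose interiors have dense union $O$. Every
compact subset of $O$ lies in one of these sets. Here $O\neq\T$, since
$\T$ carries the Lebesgue measure and so is not good. Put
$$
E_j=(\T\setminus O)\cup\{t:\dist(t,\T\setminus O)\geq1/j\}.
$$
These compact sets increase to $\T$. Let $\lambda$ be a measure on
$E_j$ with $\sum e^{c_n}|\widehat\lambda(n)|<\infty$. Since $c_n\geq0$,
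it has a continuous density. This density vanishes where
$0<\dist(t,\T\setminus O)<1/j$, and therefore also on the nowhere dense
set $\T\setminus O$. So $\lambda$ is carried by a good set, and
$\lambda=0$. Lemma~\ref{hb} now gives (iii).

\begin{remark}\label{power}\rm Let $c_n\geq0$ be non-decreasing for
large $n>0$, with $\sum_{n>0}c_n/n^2=\infty$. By the theorem of
Levinson, Cartwright and Beurling \cite[Chapter~VII]{ko}, a measure
which vanishes on an open arc and satisfies
$\widehat\lambda(n)=O(e^{-c_n})$ as $n\to+\infty$ is zero. So
Lemma~\ref{hb} applies with $E_j=[0,1-1/j]$, $w_n=e^{c_n}$ for $n\geq0$
and $w_n=0$ for $n<0$. This answers the question in \cite{sh}.
\end{remark}

\section{Stationary sequences with disjoint supports}

This section prepares for the proof of Theorem~\ref{sml}. The idea that
a spectral gap forces a discrete pattern to be periodic goes back to
Szeg\H o and Helson. For finitely valued stationary processes it was
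developed by Borichev, Sodin and Weiss \cite{bsw}. In our case only the
pattern of zeros is discrete.

We say that a bounded sequence $w$ has {\it gap $\rho>0$} if
$\sum_nw(n)\chi(n)=0$ for every entire function $\chi$ of exponential
type at most $\rho$ with $\chi(x)=O(x^{-2})$ on $\R$. This property is
preserved by shifts and by bounded pointwise limits. Spaces of
sequences carry the topology of pointwise convergence.

\begin{lemma}\label{erase} For each $\rho>0$ there is $\kappa\in(0,1)$
such that the following holds for every $\tau>0$ and all
$R\geq R_0(\rho,\tau)$. If $|w|\leq1$, $w$ has gap $\rho$, and $w$ has
at most $\kappa R$ non-zero terms in $[-R,R]$, then $|w(n)|<\tau$ for
$|n|\leq(1-\kappa/10)R$.
\end{lemma}

\begin{proof} Let $k_1,\dots,k_s$ be the points of $\supp w\cap[-R,R]$
other than $n$, and put
$$
\chi(z)=\cos\Bigl(\frac\rho2\sqrt{z^2-R^2}\Bigr)
\sinc^{s+2}\Bigl(\frac{z-n}R\Bigr)\prod_{i=1}^s(z-k_i).
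$$
Its type is at most $\rho$ if $\kappa<\rho/4$ and $R$ is large. For
real $x$ we have $|x-k_i|\,|\sinc((x-n)/R)|\leq3R$, so
$\sum_{|k|>R}|\chi(k)|\leq CR(3R)^s$. Also
$\prod|n-k_i|\geq s!/2^s$ and $(6R)^s/s!\leq(6e/\kappa)^{\kappa R}$.
Thus $\sum w\chi=0$ gives
$$
|w(n)|\leq CR\,(6e/\kappa)^{\kappa R}
\exp\bigl(-\tfrac12\rho R\sqrt{\kappa/10}\bigr).
$$
For small $\kappa$ the right side tends to $0$ as $R\to\infty$.
\end{proof}

\begin{lemma}\label{flat} Let $\G$ and $\HH$ be compact sets of
sequences bounded by $1$, invariant under $T^{\pm p}$, such that $GH$
has gap $\rho$ for all $G\in\G$, $H\in\HH$. Let $Y\subset\Z$ be a
random set whose law is invariant and ergodic under $T^p$. Let $Q$ be
the union of the supports of those $H\in\HH$ which are supported in
$Y$. Let $P$ be the union of the supports of those $G\in\G$ which
vanish on $Q$. Then $P$ is almost surely periodic.
\end{lemma}

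\begin{proof} We may add $0$ to $\G$ and $\HH$. Below, $G$ and $H$
range over the sequences used to define $P$ and $Q$. Put
$k_1(n)=\max|G(n)|$ and $k_2(n)=\max|H(n)|$. These are upper
semicontinuous functions of $Q$ and of $Y$ respectively, and hence are
measurable. For small $\tau>0$ the set
$$
U=\{n:0<k_1(n)<\tau\ \text{ or }\ 0<k_2(n)<\tau\}
$$
almost surely has density less than $\kappa/40$. So for large $R_0$ the
following event has positive probability:
$|U\cap[-R,R]|\leq\kappa R/10$ for all $R\geq R_0$. Split this event
according to the value of $Q\cap[-R_0,R_0]$. By Poincar\'e recurrence
there is a positive $s\in p\Z$ such that, with positive probability,
$Y$ and $Y-s$ belong to the same part. Consider such a $Y$, and put
$B=(P-s)\cap Q$.

We claim that $|B\cap[-R,R]|\leq\kappa R$ for all integers $R\geq R_0$.
For $R=R_0$ this set is empty, because $Q$ and $Q-s$ agree on
$[-R_0,R_0]$. Suppose that the claim holds for $R$. Each product
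$(T^sG)H$ has gap $\rho$ and is supported in $B$. If $n\in B$ and
$n,n+s\notin U$, one such product has modulus at least $\tau^2$ at $n$.
Lemma~\ref{erase} then gives $|n|>(1-\kappa/10)R$. Consequently
$|B\cap[-R,R]|\leq2\kappa R/5+2$, which proves the claim for $R+1$.

Letting $R\to\infty$ in Lemma~\ref{erase}, we see that all the products
$(T^sG)H$ vanish. So $T^sG$ vanishes on $Q$ whenever $G$ does, and
$P-s\subset P$. By ergodicity this inclusion holds almost surely. Since
$P-s$ and $P$ have the same law, they are almost surely equal.
\end{proof}

We need a version in which each residue class has its own
normalization. Fix $d\in\N$ and $\sigma>0$. Let ${\cal X}$ be the
compact space of triples $\omega=(f,h,b)$ of sequences with
$|f|,|h|\leq1$ and $-\sigma d\leq b\leq\sigma d$. Define $u=u_\omega$
by $u(n)=0$ for $0\leq n<d$ and $u(n+d)-u(n)=b(n)$.

\begin{proposition}\label{sep} Let $\mu$ be a $T^d$-invariant
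probability measure on ${\cal X}$. Suppose that almost surely $fh=0$
and
$$
w_s(n)=f(n+s)\,e^{u(n+s)-u(n)}\,h(n)
$$
has gap $\rho$ for every $s\in d\N$. Then for almost every $\omega$
there is a multiple $d'$ of $d$ such that no class modulo $d'$ meets
both $\supp f$ and $\supp h$.
\end{proposition}

\begin{proof} We may assume that $\mu$ is ergodic. Say that a multiple
$p$ of $d$ {\it separates} a class $\Sigma$ modulo $d$ if no class
modulo $p$ inside $\Sigma$ meets both supports. This event has
probability $0$ or $1$. Fix $p$ that separates every class which can be
separated, and suppose that some classes remain.

By the ergodic theorem, $u(n)=\beta_\Sigma n+o(|n|)$ on each class
$\Sigma$. Subtracting a constant from $b$ and enlarging $\sigma$, we
arrange that the largest $\beta_\Sigma$ among the remaining classes is
$0$. Let $\RR$ be the union of the remaining classes with
$\beta_\Sigma=0$. Choose $\beta\in(0,1)$ such that
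$\beta_\Sigma<-\beta$ for the other remaining classes. Replace $\mu$ by
one of its finitely many $T^p$-ergodic components. Fix a point
$\omega_0=(f,h,b)$ which has all the almost sure properties above and
is generic for $(\mu,T^p)$ in both directions, and write
$u=u_{\omega_0}$.

\smallskip
{\it Step $1$: multipliers compensating $e^u$ and $e^{-u}$.}
Fix $K\geq4$ with $(K-2)^{\rho/40}\geq e^{8\sigma+1}$, and a small
$\gamma>0$. For large $N$ put $N'=\lfloor\gamma N\rfloor$,
$\RR_N=\RR\cap[-2KN,2KN]$ and
$$
\Lambda_\pm(z)=\sinc^{\lfloor\rho N/4\rfloor}\bigl((z\mp2N)/N\bigr).
$$
For a $d$-periodic function $t:\RR\to\R$ and a set $Z\subset\RR_N$ with
$|Z|=N'$, consider the weighted Fekete products
$$
V_\pm(Z,t)=\prod_{n\in Z}|\Lambda_\pm(n)|e^{\pm(u(n)+t(n))}
\prod_{n,n'\in Z,\ n<n'}(n'-n).
$$
The function $t\mapsto\max_{Z_+,Z_-}\ln\bigl(V_+(Z_+,t)V_-(Z_-,t)\bigr)$
is a maximum of finitely many affine functions, whose gradients are
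$(|Z_+\cap\Sigma|-|Z_-\cap\Sigma|)_\Sigma$. It is bounded below, as the
choice $Z_+=Z_-$ shows, and so it attains its minimum. At a minimizer
$t$, zero is a convex combination of the gradients of maximizing pairs.
With respect to this combination, $|Z_+\cap\Sigma|$ and
$|Z_-\cap\Sigma|$ have equal means for each $\Sigma$. Hence there are a
class $\Sigma\subset\RR$ and maximizers $Z_\pm$ of $V_\pm(\cdot,t)$
with
\begin{equation}\label{common}
|Z_+\cap\Sigma|\geq N'/d\quad\text{and}\quad|Z_-\cap\Sigma|\geq N'/d.
\end{equation}
Passing to a subsequence, we make $\Sigma$ independent of $N$.

For $a\in Z_\pm$, let $\psi_a^\pm$ be the product of $\Lambda_\pm$ and
a polynomial of degree $N'-1$ vanishing on $Z_\pm\setminus\{a\}$.
Normalize it so that
$$
g_a^\pm=e^{\pm(u+t)}\psi_a^\pm\,1_{\RR_N}
$$
equals $1$ at $a$. Comparing $Z_\pm$ with the sets obtained by moving
the point $a$, we get $|g_a^\pm|\leq1$. The type of $\psi_a^\pm$ is at
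most $\rho/4$.

Put $t_\pm=\max(\pm t)$, so that $t_++t_-\geq0$. In a class where
$t_\pm$ is attained, take $N'$ consecutive points within $dN'$ of
$\pm2N$. At these points the polynomial factor of $\psi_a^\pm$ has
modulus at most $\exp(-t_\pm+O(\gamma^2N)+o(N))$. For real $x$ put
$\xi=|x\mp2N|/N$. Lagrange interpolation at these equally spaced nodes
bounds the polynomial at $x$ by the same quantity times
$(C(1+\xi)/\gamma)^{\gamma N}$. Moreover
$|\sinc\xi|\leq(1+\xi)^{-1/5}$ for $\xi\geq1$. So if $\gamma$ is small
enough and $N$ is large, then
\begin{equation}\label{size}
e^{t_\pm}|\psi_a^\pm(x)|\leq
\begin{cases}e^{\beta N/3}&\text{for all real $x$},\\
(1+\xi)^{-\rho N/40}&\text{if $\xi\geq1$}.\end{cases}
\end{equation}
Since $e^{t_\pm}|\psi_a^\pm(a)|\geq e^{-o(N)}$, it follows that
$|a\mp2N|\leq N$.

\smallskip
{\it Step $2$: passage to the limit.}
Let $[a]=p\lfloor a/p\rfloor$. Along a further subsequence, the finite
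sets
$$
\bigl\{(T^{[a]}\omega_0,T^{[a]}g_a^\pm):a\in Z_\pm\cap\Sigma\bigr\}
$$
converge in the Hausdorff metric to compact sets ${\cal E}_\pm$. If
$(\omega,g)\in{\cal E}_\pm$, then $g$ equals $1$ at some point of
$\Sigma$. The projections of ${\cal E}_\pm$ to ${\cal X}$ have positive
measure. Indeed, $\omega_0$ is generic, and by (\ref{common}) every
neighbourhood of either projection contains $T^{jp}\omega_0$ for at
least $N'/(dp)$ values of $j$ with $|jp|\leq4N$, once $N$ is large.

Let $\G$ be the closure of the set of all shifts by multiples of $p$ of
the sequences
$$
f_\omega(n)\,g(n+l)\,e^{u_\omega(n)-u_\omega(n+l)-\sigma|l|},
\qquad(\omega,g)\in{\cal E}_+,\ \ l\in d\Z.
$$
Define $\HH$ in the same way from $h_\omega$, $-u_\omega$ and
${\cal E}_-$. All these sequences are bounded by $1$.

We claim that $GH$ has gap $\rho/2$ for $G\in\G$ and $H\in\HH$. It
suffices to check this before taking closures. Then, up to constant
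factors, $G(n)$ and $H(n)$ vanish off $\RR$, and on $\RR$ they are the
limits of
$$
(fe^{u+t})(n+x_N)\,\psi^+(n+x_N+l)\quad\text{and}\quad
(he^{-u-t})(n+y_N)\,\psi^-(n+y_N+l').
$$
Here $\psi^\pm=\psi^\pm_{a_\pm}$ with $a_\pm\in Z_\pm$, and
$x_N,y_N\in p\Z$ stay at bounded distance from $a_+,a_-$ respectively.
Thus $s=x_N-y_N\in[N,7N]$. For a test function $\chi$ of type at most
$\rho/2$, the gap of $w_s$ gives
$$
\sum_nw_s(n+y_N)\,\psi^+(n+x_N+l)\,\psi^-(n+y_N+l')\,\chi(n)=0.
$$
The terms in separated classes vanish, because $p$ divides $s$. By
(\ref{size}) and $|w_s|\leq e^{7\sigma N}$, the terms with $|n|>KN$ are
at most $e^{-\sigma N}|\chi(n)|$ in modulus. The terms with
$|n|\leq KN$ in remaining classes outside $\RR$ are at most
$e^{-\beta N/3+o(N)}|\chi(n)|$. Finally, the terms with $|n|\leq KN$
and $n\in\RR$ are $O(|\chi(n)|)$, since $|g_a^\pm|\leq1$, and they
converge to a fixed positive multiple of $G(n)H(n)\chi(n)$. The claim
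follows by dominated convergence.

\smallskip
{\it Step $3$: conclusion.}
By ergodicity, the $T^p$-orbit of almost every $\omega$ meets the
projections of both ${\cal E}_+$ and ${\cal E}_-$. Choosing $l$
suitably, we see that each point of $\Sigma\cap\supp f_\omega$ lies in
the support of some $G\in\G$ with $\supp G\subset\supp f_\omega$. The
same holds for $h_\omega$ and $\HH$. Apply Lemma~\ref{flat} with
$Y=\supp h_\omega$. Since $f_\omega h_\omega=0$, the periodic set $P$
contains $\Sigma\cap\supp f_\omega$, and it misses
$Q\supset\Sigma\cap\supp h_\omega$. So $\Sigma$ can be separated,
contrary to its choice.
\end{proof}

\section{Proof of Theorem~\ref{sml}}

We begin with two growth estimates. The second uses the classical
factorization of a linear difference operator by Casorati determinants,
the discrete form of the Frobenius--P\'olya factorization by
Wronskians.

\begin{lemma}\label{cone} Let $\Pi$ be a polynomial of degree $n$ and
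let $K>0$. For all real $x$ outside a set of measure at most $Cn/K$ we
have $|\Pi(z)|\leq|\Pi(x)|e^{K|z-x|}$ for every $z\in\C$.
\end{lemma}

\begin{proof} Obtain $\Pi^*$ from $\Pi$ by reflecting the zeros in the
upper half-plane. Then $|\Pi^*|=|\Pi|$ on $\R$, and
$|\Pi(z)|\leq|\Pi^*(z')|$ for $z'={\rm Re}\,z+i|z-x|$. In the upper
half-plane, $(\Pi^*)'/\Pi^*$ is the Cauchy integral of a positive
measure of mass $n$ on $\R$, namely the sum of the harmonic measures of
the zeros. Its non-tangential maximal function exceeds $K/2$ only on a
set of measure at most $Cn/K$ \cite[Chapter~III]{ga}. For $x$ outside
this set, integrate from $x$ to $z'$.
\end{proof}

For entire functions $\phi_1,\dots,\phi_\ell$ and $d\in\N$ put
$\Delta_0=1$ and
$$
\Delta_l(z)=\det\bigl(\phi_i(z+jd)\bigr)_{1\leq i\leq l,\ 0\leq j<l}.
$$
For $0\leq i<\ell$ and $j\in\Z$, let $\Gamma_{j,i}(z)$ be the
determinant $\Delta_\ell(z)$ with the node $z+id$ replaced by $z+jd$.

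\begin{lemma}\label{cas} Let $x\in\R$, and suppose that for
$1\leq l\leq\ell$
\begin{equation}\label{tame}
\Delta_l(x)\neq0\quad\text{and}\quad
|\Delta_l(z)|\leq3|\Delta_l(x)|e^{K|z-x|}\ \text{ for all $z\in\C$}.
\end{equation}
Then $|\Gamma_{j,i}(z)|\leq|\Delta_\ell(x)|e^{C(1+|j|)}$ for
$|z-x|\leq1$, where $C=C(K,\ell,d)$.
\end{lemma}

\begin{proof} Rescale the $\phi_l$ so that $\Delta_l(x)=1$ for all $l$.
Put $R=d(|j|+\ell+1)$. By Jensen's formula, $\Delta_l$ has at most $CR$
zeros $\zeta$ with $|\zeta-x|<8R$. Dividing by their Blaschke product
and using Harnack's inequality, we get
$$
\bigl|\ln|\Delta_l(z)|\bigr|\leq CR+\sum_\zeta\ln\frac{16R}{|z-\zeta|}
\quad\text{for $|z-x|\leq4R$}.
$$
Let $M(y)$ be the supremum of $|\ln|\Delta_l(z)||$ over all $l$ and all
$z$ with $\im z=y$ and $|{\rm Re}\,z-x|\leq3R$. Since
$|z-\zeta|\geq|y-\im\zeta|$, we have $\int_{-R}^RM(y)\,dy\leq CR^2$.

Fix $z_0$ with $|z_0-x|\leq R$ and $M=M(\im z_0)<\infty$. Let $g$ be
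the linear combination of $\phi_1,\dots,\phi_\ell$ which equals $1$ at
$z_0+id$ and $0$ at the other points $z_0+i'd$, $0\leq i'<\ell$. Then
$\Gamma_{j,i}(z_0)=\Delta_\ell(z_0)g(z_0+jd)$. Define $g_l$ by
replacing $\phi_l$ with $g$ in $\Delta_l$ and dividing by $\Delta_l$.
Thus $g_1=g/\Delta_1$ and $g_\ell$ is constant. The Desnanot--Jacobi
identity gives
$$
g_l(z+d)-g_l(z)=g_{l+1}(z)\,
\frac{\Delta_{l+1}(z)\Delta_{l-1}(z+d)}{\Delta_l(z)\Delta_l(z+d)},
\qquad1\leq l<\ell.
$$
Reading this with $l$ increasing, we find $|g_l(z_0)|\leq e^{C(M+1)}$
for all $l$. Summing it along $z_0+d\Z$ with $l$ decreasing, we then
find $|g(z_0+jd)|\leq R^\ell e^{C(M+1)}$. Hence
$\ln|\Gamma_{j,i}(z_0)|\leq C(M(\im z_0)+R)$. It remains to average the
subharmonic function $\ln|\Gamma_{j,i}|$ over the disc of radius $R/2$
about the given point $z$.
\end{proof}

We also use two standard facts. First, if
$|\phi(z)|\leq Ae^{\tau|\im z|}$ and $x_0\in\R$, then Cauchy's
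estimates show that the Taylor polynomial $\Pi$ of $\phi$ at $x_0$ of
order $\lfloor15\tau L\rfloor$ satisfies
\begin{equation}\label{taylor}
|\phi(z)-\Pi(z)|\leq2Ae^{-\tau L}\quad\text{for $|z-x_0|\leq2L$}.
\end{equation}
Second, if such a $\phi$ is not identically zero, then
$\int_\R|\ln|\phi(x)||(1+x^2)^{-1}dx<\infty$ \cite[Chapter~III]{ko}.

\medskip
We turn to Theorem~\ref{sml}. The constant $C_0$ will be fixed at the
end. Suppose that the theorem fails for some $m,q,\epsilon$. For each
$k\in\N$ choose $F$ and $c$ which violate it with $q^*=q\,k!$. The
dependence on $k$ is suppressed in the notation. Put
$\rho=\epsilon/(C_0m)$ and lengthen every $I_i$ by $\rho$. With
$\theta=\sum|I_i|$ we then have
$$
|I_i|\geq\rho\quad\text{and}\quad
D_c\bigl(Z_{q\,k!}(F)^c\bigr)>C_0\theta.
$$
In particular $\rho\leq\theta\leq1$. Translating by integers, we may
assume that $I_i\subset[0,2]$. Put $\phi_i=\widehat\lambda_i$.

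In what follows $d$ is a multiple of $q$; for large $k$ it divides
$q\,k!$. For each such divisor, select functions $\phi_i$ one at a time
for as long as their Casorati determinant is not identically zero.
After renumbering, we have $\Delta_1,\dots,\Delta_\ell\not\equiv0$,
while adjoining any $\phi_i$ gives the zero determinant. So all the
$\phi_i$ satisfy one linear recurrence of order $\ell$ and step $d$,
with extreme coefficients $\pm\Delta_\ell(z)$ and
$\pm\Delta_\ell(z+d)$. On a set $z+d\Z$ free of zeros of $\Delta_\ell$,
its solutions are spanned by $\phi_1,\dots,\phi_\ell$. By Cramer's rule
and continuity, every linear combination $g$ of $\phi_1,\dots,\phi_m$
satisfies $\Delta_\ell(z)g(z+jd)=\sum_i\Gamma_{j,i}(z)g(z+id)$ for all
$z$. On each class modulo $d$ the sequence $F$ is such a combination.
Hence
\begin{equation}\label{cramer}
\Delta_\ell(n)F(n+jd)=\sum_{0\leq i<\ell}\Gamma_{j,i}(n)F(n+id)
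\quad\text{for all $n,j\in\Z$}.
\end{equation}

Next we choose a segment $J$, of length $L$, with two properties.
\begin{itemize}
\item[(a)] There is $X\subset J\setminus Z_{q\,k!}(F)$ with
$|X|\geq C_0\theta L$ and $|F|\leq e^{-L}$ on $X$.
\item[(b)] Outside a set of measure at most $L/k$, all the finitely
many determinants $\Delta_l$ just defined satisfy
$|\Delta_l(x)|\geq e^{-L/k}$ on $\widetilde J=J+[-\frac12,\frac12]$.
\end{itemize}
There is a long family of segments satisfying (a). Those of them which
violate (b) do not form a long family, because the logarithmic
integrals of the $\Delta_l$ converge. So $L$ can be taken as large as
we please. We take $L\geq k^2$, and so large that the finitely many
constants depending on $k$ which occur below are at most $e^{L/k}$.

For $\sigma>0$ define
$$
W_{d,\sigma}(n)=\max\Bigl(e^{-3L/k},\
\sup_{s\in d\Z}|F(n+s)|e^{-\sigma|s|}\Bigr),\qquad
P_{d,\sigma}=\{n:|F(n)|=W_{d,\sigma}(n)\}.
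$$
The set $P_{d,\sigma}$ grows when $\sigma$ is increased or $d$ is
replaced by a multiple. The next two lemmas will show that its density
in $J$ can always be raised by a fixed amount. In them $C_1$ and $C_2$
are absolute constants, and $d,d',\sigma$ do not depend on $k$.

\begin{lemma}\label{many} For every $d$ there is $\sigma$ such that,
for large $k$, all but at most $C_1\theta L$ points $n\in X$ satisfy
$n+id\in P_{d,\sigma}$ for some $i$ with $0\leq i<m$.
\end{lemma}

\begin{proof} We have $|\Delta_l(z)|\leq e^{L/k+4\pi m|\im z|}$.
Approximate $\Delta_l$ by (\ref{taylor}), with $x_0$ the centre of $J$,
and apply Lemma~\ref{cone}. Together with (b), this yields
$K=K(m,\rho)$ such that, for large $k$, both (\ref{tame}) and
$|\Delta_l(x)|\geq e^{-L/k}$ hold for all $l$ and all
$x\in\widetilde J$ outside a set of measure $\rho L$. Here the
approximation gives (\ref{tame}) for $|z-x|\leq L$, and the global
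bound gives it for $|z-x|>L$. Call these points $x$ regular.

After multiplication by $e(tz)$ with a suitable real $t$, the function
$\Delta_\ell$ is bounded by $e^{L/k+\pi\theta|\im z|}$. By Jensen's
formula it has at most $C\theta L$ zeros within $2L$ of a regular
point, where $C$ is absolute and $k$ is large. So for all but
$C_1\theta L$ points $n\in X$ there is a regular $x$ with
$|x-n|\leq\frac12$, and $\Delta_\ell$ has no zeros in $|z-n|<1$. For
these $n$, Harnack's inequality gives
$|\Delta_\ell(n)|\geq\tau|\Delta_\ell(x)|$ with $\tau=\tau(K)>0$.

Let $n'$ maximize $|F|$ on $\{n+id:0\leq i<\ell\}$. By (\ref{cramer})
and Lemma~\ref{cas},
$$
|F(n'+s)|\leq e^{\sigma|s|}|F(n')|\quad\text{for all $s\in d\Z$},
$$
with $\sigma=\sigma(K,m,d)$. It remains to bound $|F(n')|$ from below.
The sequence $F$ does not vanish identically on $n+d\Z$. Apply
(\ref{cramer}) with $n+jd$ equal to a point of this class, fixed before
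$J$ was chosen, at which $F\neq0$. The $\Gamma_{j,i}$ are bounded on
$\R$ uniformly in $j$, so $|\Delta_\ell(n)|\leq e^{L/k}|F(n')|$. Thus
$|F(n')|\geq\tau e^{-2L/k}\geq e^{-3L/k}$ for large $k$, and
$n'\in P_{d,\sigma}$.
\end{proof}

\begin{lemma}\label{few} Let $d$, $\sigma$ and an infinite set of
indices $k$ be given. There is a multiple $d'$ of $d$ such that, for
infinitely many of these $k$, all but at most $C_2\theta L$ points
$n\in X$ satisfy $n+id'\notin P_{d,\sigma}$ for $0\leq i<m$.
\end{lemma}

\begin{proof} Write $W=W_{d,\sigma}$, and let $t_i$ be the midpoint of
$I_i$. Let $V$ be the span of the sequences $p_i(n)e(-t_in)n^j$ with
$1\leq i\leq m$ and $0\leq j\leq75|I_i|L$. Then
$\dim V\leq76\theta L$ for large $k$. Consider the compact convex set
of sequences $h$ supported in $X$ such that $|h|\leq1$ and
$$
\sum_nv(n)h(n)/W(n)=0\quad\text{for all $v\in V$}.
$$
Let $h$ be an extreme point. Then $|h|=1$ at all but at most $\dim V$
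points of $X$. Otherwise these linear equations would have a non-zero
solution supported in $\{n\in X:|h(n)|<1\}$, and $h$ would not be
extreme.

Put $f=F/W$ and $b(n)=\ln(W(n+d)/W(n))$. Then
$\omega_k=(f,h,b)\in{\cal X}$ and $|fh|\leq e^{-L+3L/k}$. In the
notation of Proposition~\ref{sep}, $w_s(n)=F(n+s)h(n)/W(n)$. Let
$s\in d\N$ and $a\in\Z$, and let $\chi$ be a test function of type at
most $\rho$. The function $e(t_iz)\phi_i(z+s)\chi(z-a)$ is bounded on
$\R$ and has type at most $5|I_i|$. Applying (\ref{taylor}) to it, we
approximate $F(n+s)\chi(n-a)$ on $J$ by an element of $V$. This gives
$$
\Bigl|\sum_nw_s(n)\chi(n-a)\Bigr|
\leq Le^{4L/k-\rho L}\sup_\R|\chi|,
$$
which tends to $0$ uniformly in $a$ as $k\to\infty$.

Along a subsequence, the measures
$L^{-1}\sum_{a\in J}\delta_{T^a\omega_k}$ converge weakly to a
$T$-invariant probability measure $\mu$. Every point of its support is
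a limit of shifts of the $\omega_k$. So $\mu$ satisfies the hypotheses
of Proposition~\ref{sep}. Hence, for a sufficiently divisible $d'$, the
closed set
$$
\{\omega:\ |h(0)|=|f(id')|=1\text{ for some $i$ with }0\leq i<m\}
$$
has $\mu$-measure less than $\rho$. For large $k$ in the subsequence,
it therefore contains $T^n\omega_k$ for fewer than
$\rho L\leq\theta L$ points $n\in J$. Since $P_{d,\sigma}=\{|f|=1\}$,
the lemma holds with $C_2=77$.
\end{proof}

Now fix $C_0=C_1+C_2+1$. Given $d$ and $\sigma$, choose $d'$ by
Lemma~\ref{few}, and then choose $\sigma'\geq\sigma$ by
Lemma~\ref{many} applied to $d'$. For infinitely many $k$, at least
$\theta L\geq\rho L$ points $n\in X$ satisfy
$n+id'\in P_{d',\sigma'}\setminus P_{d,\sigma}$ for some $0\leq i<m$.
Since $P_{d,\sigma}\subset P_{d',\sigma'}$, for all large $k$ among
these we have
$$
|P_{d',\sigma'}\cap J|\geq|P_{d,\sigma}\cap J|+\frac{\rho L}{2m}.
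$$
Start from $d=q$ and $\sigma=1$, and repeat this step more than
$2m/\rho$ times, passing to a subsequence each time. We obtain a subset
of $J$ with more than $L$ elements. This contradiction proves
Theorem~\ref{sml}, and with it Theorem~\ref{main}.

\end{document}
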